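\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LX}{\mathcal{L}_X}
\newcommand{\R}{\mathbb{R}}

\title{Anosov Flows in Dimension 3, Liouville Pairs and Diagonal Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hozoori's characterization of Anosov 3-flows by Liouville pairs, for flows generated by $C^1$ vector fields. The two Liouville conditions say precisely that a $2\times2$ matrix is diagonally dominant. A piecewise linear Lyapunov function then produces the strong stable and unstable bundles directly, without passing through a dominated splitting.
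\end{abstract}

\section{Introduction}\label{s1}

Hyperbolicity, as introduced by Anosov \cite{anosov}, concerns the long time behavior of a flow, while the contact and symplectic conditions are pointwise inequalities. In dimension 3, the two are nevertheless closely related. In the 1990s, Mitsumatsu \cite{mit} and Eliashberg--Thurston \cite{et} found that an Anosov flow is tangent to a transverse pair of contact structures of opposite signs, and that this property characterizes the larger class of \emph{projectively Anosov} flows. Mitsumatsu also built a \emph{Liouville pair} from each smooth volume preserving Anosov flow. Hozoori \cite{hoz} removed these hypotheses and proved a converse.

The purpose of this note is to prove Hozoori's theorem using only calculus, compactness and the $C^1$ dependence of a flow on its initial conditions.

Throughout, $M$ is a closed, connected, oriented 3-manifold. As in \cite{hoz}, the strong stable and unstable bundles of an Anosov flow are required to be orientable line fields. The definitions are recalled in Section~\ref{s2}.

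\begin{theorem}[Hozoori {\cite[Theorem 1.1]{hoz}}]\label{main}
For a $C^1$ vector field $X$ on $M$, the following are equivalent:

(1) the flow of $X$ is Anosov;

(2) there are a negative contact form $\alpha_-$ and a positive contact form $\alpha_+$, whose kernels meet transversely along $\langle X\rangle$, such that both $(\alpha_-,\alpha_+)$ and $(-\alpha_-,\alpha_+)$ are Liouville pairs.
\end{theorem}

The original proof of $(2)\Rightarrow(1)$ has three stages. The theorem of Mitsumatsu and Eliashberg--Thurston first provides a dominated splitting of $TM/\langle X\rangle$. The symplectic conditions are then evaluated where the kernels of the interpolating forms cross this splitting, which takes care because the splitting is a priori only continuous. Finally, a lemma of Doering \cite{doering} lifts the resulting hyperbolic splitting to $TM$. Massoni \cite{mas,massurvey} adapted and streamlined the argument for exponential Liouville pairs, and Hozoori \cite{hozreg} extended it to general interpolations. These later treatments also go through the dominated splitting.

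Our proof needs none of the three stages. Put $a=\alpha_++\alpha_-$ and $b=\alpha_+-\alpha_-$, and write
$$\LX a=pa+qb,\qquad \LX b=ra+sb.$$
For the appropriate direction of $X$, the two Liouville conditions read $p>|r|$ and $-s>|q|$. These are the inequalities which make $|a|-|b|$ increase along the linearized flow. The function
$$Q=|a|-|b|-\epsilon|\theta|,\qquad\text{where }\theta(X)=1\text{ and $\epsilon>0$ is small},$$
still increases, and the strong unstable bundle is the set of vectors along whose orbit $Q$ is never negative. For $(1)\Rightarrow(2)$, two time averages replace the flow box construction and the limiting estimates of \cite[Section 4]{hoz}.

The ingredients have well known precedents. Massoni \cite[Section 5]{mas} already reduced the two Liouville conditions to two pointwise inequalities, and Lemma~\ref{dictionary} is a form of that computation. Diagonal dominance is a classical criterion for exponential dichotomy of linear differential equations \cite{lazer,berkey,palmer}, treated with Lyapunov functions in \cite{muldowney}. Detecting hyperbolicity by an indefinite Lyapunov function is the method of Lewowicz \cite{lewowicz} and Wojtkowski \cite{woj}, a variant of the cone criterion \cite{fh}. Salmoiraghi \cite[Section 6]{sal} has constructed quadratic functions of this kind from specially chosen supporting contact forms. Our first average is the usual construction of an adapted norm, also used in \cite{hoz}, and the second is the standard argument for cores of operator semigroups \cite[Proposition II.1.7]{en}. What we add is the observation that the hypothesis of Theorem~\ref{main} is itself a diagonal dominance condition, and the resulting direct construction of the Anosov splitting from $Q$. None of the cited results is assumed below.

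\vskip0.25cm

Section~\ref{s2} fixes definitions and notation. In Section~\ref{s3}, we show that Anosovity is equivalent to diagonal dominance. Section~\ref{s4} translates this into symplectic terms and proves Theorem~\ref{main}.

\section{Background On Liouville Pairs And Anosov Flows}\label{s2}

A $C^1$ 1-form $\alpha$ on $M$ is a \emph{positive} (\emph{negative}) \emph{contact form} if $\alpha\wedge d\alpha>0$ ($\alpha\wedge d\alpha<0$). We orient $[-1,1]_\tau\times M$ by $d\tau$ followed by the orientation of $M$.

\begin{definition}
A negative contact form $\alpha_-$ and a positive contact form $\alpha_+$ with transverse kernels form a \emph{Liouville pair} $(\alpha_-,\alpha_+)$ if
$$\lambda=(1-\tau)\alpha_-+(1+\tau)\alpha_+$$
satisfies $d\lambda\wedge d\lambda>0$ on $[-1,1]\times M$.
\end{definition}

Since $\lambda$ restricts to $2\alpha_\pm$ on $\{\tau=\pm1\}$, this says that $d\lambda$ gives an exact symplectic filling of $(M,\ker\alpha_+)\sqcup(-M,\ker\alpha_-)$, which is the formulation in \cite{hoz}. As there, $d\lambda$ need only be continuous.

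Both conditions of Theorem~\ref{main} require $X$ to be nowhere zero, so we assume this from now on. Let $\phi^t$ be the flow of $X$. For $v\in TM$, we write $v_t=\phi^t_*v$.

\begin{definition}
The flow is \emph{Anosov} if there are a continuous invariant splitting $TM=E^{ss}\oplus E^{uu}\oplus\langle X\rangle$ into orientable line bundles and constants $K,c>0$ such that, for $t\geq0$,
$$\|v_{-t}\|\leq Ke^{-ct}\|v\|\quad(v\in E^{uu}),\qquad \|v_t\|\leq Ke^{-ct}\|v\|\quad(v\in E^{ss}).$$
\end{definition}

By compactness, any continuous norm on $TM$ can be used here. The definition is unchanged if $X$ is replaced by $-X$.

We call a continuous 1-form $\beta$ \emph{$X$-differentiable} if $\LX\beta=\partial_t|_{t=0}\,\phi^{t*}\beta$ exists at each point and is continuous. In this case
$$\frac{d}{dt}\beta(v_t)=(\LX\beta)(v_t).$$
In particular, $\LX\beta$ annihilates $X$ whenever $\beta(X)$ is constant. By the variational equation of the flow, every $C^1$ form is $X$-differentiable and satisfies Cartan's formula $\LX\beta=\iota_Xd\beta+d(\beta(X))$.

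We fix a $C^1$ 1-form $\theta$ with $\theta(X)=1$, for instance $\theta=g(X,\cdot)/g(X,X)$ for a smooth Riemannian metric $g$.

\section{Anosovity And Diagonal Dominance}\label{s3}

\begin{definition}
A \emph{coframe} for $X$ is a pair $(a,b)$ of $X$-differentiable 1-forms with $\ker a\cap\ker b=\langle X\rangle$ at every point. It determines continuous functions $p,q,r,s$ by
$$\LX\begin{pmatrix}a\\ b\end{pmatrix}=\begin{pmatrix}p&q\\ r&s\end{pmatrix}\begin{pmatrix}a\\ b\end{pmatrix}.$$
We call this the \emph{matrix} of the coframe. The coframe is \emph{dominant} if, everywhere on $M$,
$$p>|r|\qquad\text{and}\qquad -s>|q|.$$
\end{definition}

\begin{proposition}\label{forward}
An Anosov vector field $X$ has a dominant coframe of class $C^1$.
\end{proposition}

\begin{proof}
\emph{A continuous dominant coframe.} By orientability, there are continuous 1-forms $\mu$ and $\nu$ with kernels $E^{ss}\oplus\langle X\rangle$ and $E^{uu}\oplus\langle X\rangle$, respectively. By invariance, $\phi^{t*}\mu=f_t\mu$ and $\phi^{t*}\nu=g_t\nu$ for positive functions $f_t,g_t$. Since $|\mu|$ and $|\nu|$ are continuous norms on $E^{uu}$ and $E^{ss}$, there is $T>0$ with $f_T>1>g_T$ everywhere. The forms
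$$a_0=\int_0^T\phi^{t*}\mu\,dt,\qquad b_0=\int_0^T\phi^{t*}\nu\,dt$$
are positive multiples of $\mu$ and $\nu$. Pulling back by the flow shifts the interval of integration, so
$$\LX a_0=(f_T-1)\mu,\qquad \LX b_0=(g_T-1)\nu.$$
Hence $\Theta_0=(a_0,b_0)$ is a coframe with $p>0>s$ and $q=r=0$.

\emph{Regularization.} Take smooth forms $\tilde\mu,\tilde\nu$ uniformly close to $\mu,\nu$. Then
$$\Theta=\big(\tilde\mu-\tilde\mu(X)\theta,\ \tilde\nu-\tilde\nu(X)\theta\big)$$
is a $C^1$ coframe. Let $A$ be its matrix. Viewing coframes as fiberwise isomorphisms $TM/\langle X\rangle\to\R^2$, write $\Theta_0=G\Theta$ with $G:M\to GL_2(\R)$ continuous. The identity $G\circ\phi^t=(\phi^{t*}\Theta_0)(\phi^{t*}\Theta)^{-1}$ shows that the derivative $X\cdot G$ along the flow exists and is continuous. The matrix of $\Theta_0$ is $(X\cdot G+GA)G^{-1}$.

For $h>0$, choose a smooth matrix valued function $H_h$ with $|H_h-G|\leq h^2$, and set
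$$G_h=\frac1h\int_0^hH_h\circ\phi^t\,dt.$$
This function is $C^1$, because the flow is. As $h\to0$, we have $G_h\to G$ and
$$X\cdot G_h=\frac{H_h\circ\phi^h-H_h}{h}=\frac1h\int_0^h(X\cdot G)\circ\phi^t\,dt+O(h)\longrightarrow X\cdot G,$$
both uniformly. So for small $h$, $G_h\Theta$ is a $C^1$ coframe, and its matrix $(X\cdot G_h+G_hA)G_h^{-1}$ converges uniformly to that of $\Theta_0$. As $M$ is compact, $G_h\Theta$ is dominant for small $h$.
\end{proof}

\begin{proposition}\label{backward}
If $X$ has a dominant coframe $(a,b)$, then $X$ is Anosov.
\end{proposition}

\begin{proof}
\emph{The Lyapunov function.} Choose $c>0$ with $p-|r|\geq2c$ and $-s-|q|\geq2c$. The form $\LX\theta$ annihilates $X$, so it is a combination of $a$ and $b$ with continuous coefficients. Hence $\epsilon|\LX\theta|\leq c(|a|+|b|)$ on $TM$ for some $\epsilon>0$. Define
$$\|v\|=|a(v)|+|b(v)|+\epsilon|\theta(v)|,\qquad Q(v)=|a(v)|-|b(v)|-\epsilon|\theta(v)|.$$
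For $v\in TM$, the functions $x=a(v_t)$, $y=b(v_t)$ and $z=\epsilon\theta(v_t)$ are $C^1$ in $t$, with $x'=px+qy$ and $y'=rx+sy$. Their absolute values are locally Lipschitz, and $|x|'=\operatorname{sgn}(x)\,x'$ almost everywhere, and likewise for $y$ and $z$. Thus, for almost every $t$,
$$|x|'\geq p|x|-|q||y|,\qquad |y|'\leq|r||x|+s|y|,\qquad |z|'\leq c(|x|+|y|),$$
and therefore
\begin{equation}\label{key}
\frac{d}{dt}Q(v_t)\ \geq\ c\,(|x|+|y|)\ \geq\ c\,Q(v_t).
\end{equation}
Consequently, $Q(v_t)$ and $e^{-ct}Q(v_t)$ are nondecreasing in $t$, and $Q(v_t)$ is strictly increasing if $v\notin\langle X\rangle$.

\emph{The unstable vectors.} Let
$$E^{uu}=\{v\in TM:\ Q(v_t)\geq0\text{ for all }t\in\R\}.$$
This set is closed, and invariant under the flow and under scalar multiplication. It contains a unit vector over each $m\in M$. Indeed, the compact sets
$$\{v\in T_mM:\ \|v\|=1,\ Q(v_{-n})\geq0\},\qquad n\in\mathbb N,$$
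are nonempty, since $Q$ takes positive values on every fiber. By monotonicity, they are nested and their intersection lies in $E^{uu}$.

A nonzero $v\in E^{uu}$ is not in $\langle X\rangle$, because $Q(X)<0$. Hence $Q(v)>Q(v_{-1})\geq0$. So $Q$ has a positive minimum $1/K$ on the compact set of unit vectors of $E^{uu}$, and for $v\in E^{uu}$ and $t\geq0$,
$$\|v_{-t}\|\leq KQ(v_{-t})\leq Ke^{-ct}Q(v)\leq Ke^{-ct}\|v\|.$$

The pair $(b,a)$ is a dominant coframe for $-X$. The same argument therefore gives a closed invariant set $E^{ss}$, containing a line in every fiber, on which $\|v_t\|\leq Ke^{-ct}\|v\|$ for $t\geq0$, after enlarging $K$.

\emph{The splitting.} Fix $m\in M$ and nonzero vectors $u\in E^{uu}_m$ and $w\in E^{ss}_m$. As $t\to-\infty$, we have $\|u_t\|\to0$ and $\|w_t\|\geq K^{-1}e^{c|t|}\|w\|\to\infty$, while $\|X\|=\epsilon$ is constant. So a linear combination $v$ of $u$, $w$, $X(m)$ satisfies $\|v_t\|\to0$ as $t\to-\infty$ only if the coefficients of $w$ and $X(m)$ vanish. Applied to $v=0$, this shows that $u,w,X(m)$ is a basis of $T_mM$. Applied to $v\in E^{uu}_m$, it shows that $E^{uu}_m=\R u$. Symmetrically, $E^{ss}_m=\R w$.

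The line field $E^{uu}$ is continuous, since it is a closed subset of $TM$ and the unit sphere bundle is compact. It is oriented by $a$, since $|a|\geq Q>0$ on its nonzero vectors. In the same way, $E^{ss}$ is continuous and oriented by $b$.
\end{proof}

\section{Liouville Pairs And The Characterization Of Anosov Flows}\label{s4}

It remains to recognize dominance as a symplectic condition.

\begin{lemma}\label{dictionary}
Let $(a,b)$ be a $C^1$ coframe for $X$ such that $\Omega:=\theta\wedge a\wedge b>0$, and let $\alpha_\pm=\frac12(a\pm b)$. Then $(\alpha_-,\alpha_+)$ and $(-\alpha_-,\alpha_+)$ are both Liouville pairs if and only if $(a,b)$ is dominant.
\end{lemma}

\begin{proof}
A 3-form on $M$ is determined by its contraction with $X$. We have $\iota_X\Omega=a\wedge b$, and $\iota_X(\beta\wedge d\gamma)=-\beta\wedge\LX\gamma$ for $\beta,\gamma\in\{a,b\}$. Hence
$$b\wedge da=p\,\Omega,\qquad b\wedge db=r\,\Omega,\qquad a\wedge da=-q\,\Omega,\qquad a\wedge db=-s\,\Omega.$$
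The interpolations of the two pairs are $\lambda=a+\tau b$ and $\tilde\lambda=b+\tau a$, and
\begin{align*}
d\lambda\wedge d\lambda&=2\,d\tau\wedge b\wedge(da+\tau\,db)=2(p+\tau r)\,d\tau\wedge\Omega,\\
d\tilde\lambda\wedge d\tilde\lambda&=2\,d\tau\wedge a\wedge(db+\tau\,da)=-2(s+\tau q)\,d\tau\wedge\Omega.
\end{align*}
Both are positive for all $\tau\in[-1,1]$ exactly when $p>|r|$ and $-s>|q|$. In that case $p-s>|r-q|$, and
$$4\,\alpha_\pm\wedge d\alpha_\pm=\big(r-q\pm(p-s)\big)\,\Omega$$
shows that $\alpha_+$ is a positive and $\alpha_-$ a negative contact form. Their kernels are transverse because $a$ and $b$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For any coframe, $\Omega=\theta\wedge a\wedge b$ is nowhere zero, so it has constant sign on $M$.

Assume (1), and let $(a,b)$ be the $C^1$ dominant coframe given by Proposition~\ref{forward}. Replacing $b$ by $-b$ changes the signs of $\Omega$, $q$ and $r$, and preserves dominance. So we may assume $\Omega>0$. By Lemma~\ref{dictionary}, the forms $\alpha_\pm=\frac12(a\pm b)$ satisfy (2).

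Assume (2). Then $a=\alpha_++\alpha_-$ and $b=\alpha_+-\alpha_-$ form a $C^1$ coframe for $X$. Replacing $(X,\theta)$ by $(-X,-\theta)$ changes the sign of $\Omega$ and affects neither (1) nor (2). So we may again assume $\Omega>0$. The coframe is dominant by Lemma~\ref{dictionary}, and $X$ is Anosov by Proposition~\ref{backward}.
\end{proof}

\begin{remark}
The absolute values in $Q$ are dictated by the linear interpolation. Where $xy$ has sign $\delta=\pm1$,
$$\big(|x|-|y|\big)'=(p-\delta r)|x|-(s-\delta q)|y|,$$
and the coefficients of $|x|$ and $|y|$ are, up to a factor of 2, the densities of $d\lambda\wedge d\lambda$ and $d\tilde\lambda\wedge d\tilde\lambda$ at $\tau=-\delta$. In contrast, dominance does not force the quadratic form $a^2-b^2=4\alpha_+\alpha_-$ to increase. At a point where $(p,q,r,s)=(1,8,0,-9)$, we have $\frac12(x^2-y^2)'=x^2+8xy+9y^2$, which is indefinite.
\end{remark}

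\begin{remark}
In Proposition~\ref{forward}, we regularize the matrix $G$ rather than the forms, because pulling back by a $C^1$ flow preserves $C^1$ functions but not, in general, $C^1$ forms. If $X$ is $C^k$ with $1\leq k\leq\infty$, then $\theta$ can be chosen $C^k$, and so $\Theta$ and $G_h$ are $C^k$. The same proof thus gives contact forms $\alpha_\pm$ as regular as $X$, with no appeal to the regularity of the invariant bundles.
\end{remark}

\end{document}
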